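\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Eh}{\widehat{\mathbf{E}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SL}{SL_2(\mathbb{R})}
\newcommand{\ddb}{\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Weierstrass exponents of Teichm\"uller curves in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit distribution of the Harder--Narasimhan slopes of the Hodge bundle for almost all square-tiled surfaces. It is the law of $\min(x,\alpha)$, where $x$ is uniform in $[0,1/2]$ and $\alpha=(3-\sqrt3)/6$. Below $\alpha$ the Harder--Narasimhan filtration is asymptotically the Weierstrass filtration. For Teichm\"uller curves in principal strata that converge locally to the Poisson translation plane, all but $o(g)$ of the slopes tend to $1/4$.
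\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Harder--Narasimhan filtration of the Hodge bundle is the main algebraic tool for studying individual Lyapunov exponents. Let $C$ be a Teichm\"uller curve of genus $g$ surfaces, $E$ its Hodge bundle and $\LL\subset E$ the tautological line bundle. Let
$$1=w_1\ge w_2\ge\dots\ge w_g\ge0$$
be the Harder--Narasimhan slopes of $E$ divided by $\deg\LL$. Yu and Zuo \cite{YZ} computed these \emph{Weierstrass exponents} in hyperelliptic loci and in the nonvarying strata of low genus, building on \cite{CM}. There the filtration is given by orders of vanishing at the zeros.

The partial sums of the $w_i$ bound those of the Lyapunov exponents from below. This was conjectured in \cite{Yu} and proved in \cite{EKMZ}, where it gave the hyperelliptic half of the large genus conjecture of Kontsevich and Zorich \cite{KZ}. See \cite{YZh} for the equality case and \cite{BHM} for an application to finiteness. For typical curves of large genus, however, we know of no computation of the $w_i$, only of upper bounds \cite{YZ2}. Every nonhyperelliptic component in genus $g\ge6$ is varying \cite{Ch}, so the method of \cite{YZ} does not extend to these components. The asymptotic theory of slopes of direct images \cite{Fi} concerns high powers of a line bundle on a fixed family, which is a different limit.

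In this paper we compute the Weierstrass exponents asymptotically. Let $E_{\ge s}$ be the step of the Harder--Narasimhan filtration formed by the exponents $\ge s$. Let $E^s$ be the step of the Weierstrass filtration formed by the one-forms that vanish to order at least $s(m+1)-1$ at every zero of order $m$. Put
$$\alpha=\frac{3-\sqrt3}{6}=0.2113\ldots$$

\begin{Theorem}[Theorem \ref{origami} and Corollary \ref{random}]\label{A}
Let $C$ be generated by a uniformly random connected square-tiled surface with $N$ squares. As $N\to\infty$, in probability,
$$\frac1g\sum_{i=1}^g\Big|w_i-\min\Big(\alpha,\frac{g-i}{2g}\Big)\Big|\longrightarrow0,$$
and for each $0<s<\alpha$ the bundle $E_{\ge s}$ has corank $o(g)$ in $E^s$. The same holds for a uniformly random surface with $2g-1$ squares in $\Omega\mathcal M_g(2g-2)$.
\end{Theorem}

So the description in \cite{YZ} survives below $\alpha$, and a proportion $1/\sqrt3$ of the exponents clusters at $\alpha$. The number $\alpha$ is a root of Mumford's polynomial $6k^2-6k+1$ \cite{Mu}.

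\begin{Theorem}[Theorem \ref{principal}]\label{B}
For Teichm\"uller curves in the principal strata $\Omega\mathcal M_g(1,\dots,1)$ that converge locally to the Poisson translation plane,
$$\frac1g\sum_{i=1}^g\Big|w_i-\frac14\Big|\longrightarrow0.$$
\end{Theorem}

Bowen, Rafi and Vallejos \cite{BRV} have announced that the Masur--Veech measures have this local limit. With their theorem, Theorem \ref{B} applies to all Teichm\"uller curves outside finitely many proper orbit closures in each genus (Corollary \ref{generic}). Only that corollary depends on the announcement. All our statements allow $o(g)$ exceptional exponents, so they do not determine $w_2$.

The idea is as follows. Many exponents above $t$ produce a holomorphic family of subspaces of the Bergman space of the limit surface, which is a disc. These subspaces are invariant under multiplication by bounded holomorphic functions, because the Bers fibre space is a bounded domain. We cut them down with the Weierstrass filtration until their dimension is almost zero. A Chern--Weil argument, in the spirit of \cite{UY}, bounds the speed of the resulting family from above. A Cram\'er--Rao argument shows that a nonzero invariant subspace must move at a definite speed, however small it is. The two bounds meet exactly at $t=\alpha$ and $t=1/4$. The passage to the limit follows Kazhdan \cite{Ka}. The lower bound is inspired by McMullen's description of the Weil--Petersson metric as a variance \cite{Mc}.

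Section 2 contains background. In Section 3 we pass to the limit surface. In Section 4 we define its Weierstrass filtration and prove the upper and lower bounds. Section 5 computes the exponents.

\section{Background}

We write $d\sigma$ for area measure on $\mathbb C$ divided by $\pi$, and $\oint$ for the mean over the unit circle. The letter $K$ denotes constants that may change from line to line.

\subsection{Teichm\"uller curves}
We refer to \cite{CM,EKZ,YZ}. After a finite cover, which does not change the $w_i$, there is a semistable family over $\overline C=C\cup\Delta$ in which the zeros are disjoint sections $D_i$, of orders $m_i$. On a square-tiled surface we mark all vertices, allowing $m_i=0$, so that $\sum(m_i+1)=N$. We have
$$\ell:=\deg\LL=g(\overline C)-1+|\Delta|/2,$$
and the cotangent line along $D_i$ has degree $\ell/(m_i+1)$. The $j$-th Taylor coefficient of a one-form at $D_i$ lies in the $j$-th power of this line. The subbundle $E^s$ is defined by the vanishing of the coefficients with $j/(m_i+1)<s$. Comparing slopes gives
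\begin{equation}\label{incl}
E_{\ge s}\subset E^s.
\end{equation}

The Teichm\"uller disc of a translation surface $(X,\omega)$ consists of the forms $\omega_\lambda=\omega+\lambda\bar\omega$, $\lambda\in\D$. Let $dx$ be the flat area of $\omega$. Let $F_\lambda\subset L^2(X,dx)$ be the space of $f$ such that $f\omega_\lambda$ is holomorphic for the complex structure of $\omega_\lambda$. We identify $f$ with this form when speaking of its zeros. Its squared Hodge norm is $(1-|\lambda|^2)\|f\|^2$, and $c_1(\LL)=d\sigma(\lambda)/(1-|\lambda|^2)^2$.

Let $P$ be the orthogonal projection onto $F_0$. The Bergman density and the curvature density are
$$b(x)=P(x,x),\qquad \theta(x)=\big\|P\,\overline{P(\cdot,x)}\big\|^2\le b(x).$$
The Kontsevich--Forni formula and \cite[Theorem 1]{EKZ} give
\begin{equation}\label{sum}
\sum_iw_i=\underset{X\in C}{\mathrm{average}}\int_X\theta\,dx\ \ge\ \frac1{12}\sum_i\Big(m_i+1-\frac1{m_i+1}\Big).
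\end{equation}

\subsection{Local limits}
Let $C_n$ be Teichm\"uller curves whose surfaces are scaled to area $A_n$. Choose $X_n$ by the $\SL$-invariant probability measure, and a root $o\in X_n$ by flat area.

\begin{Definition}
The $C_n$ \emph{converge locally} to a random rooted translation surface $(Y,o)$ if there is a coupling with the following property. Almost surely, every compact subset of $Y$ embeds in $X_n$ for large $n$, by root-preserving maps whose derivatives in flat charts tend uniformly to the identity.
\end{Definition}

We treat two cases together.
\begin{enumerate}
\item[(I)] $X_n$ is tiled by $A_n=N$ parallelograms of area one, and $Y$ is the universal cover of a Haar-random once-punctured torus of area one. Local convergence holds if, for each nontrivial element of the free group of rank two, the proportion of squares fixed by its monodromy tends to $0$ on average over the $SL_2(\mathbb Z)$-orbit.
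\item[(II)] $C_n$ lies in a principal stratum, $A_n=g$, and $Y$ is the \emph{Poisson translation plane} of \cite{BRV}. To build it, take a Poisson process $\Pi_o$ of intensity $4$ in $\mathbb C$, with root $o=0$. For each $v\in\Pi_o$ cut along $[1,\infty)v$ and insert a new plane cut along $[0,\infty)v$. This creates a simple zero $v$. Repeat in each new plane with an independent process $\Pi_v$. We also give the zeros independent labels, uniform in $[0,1]$.
\end{enumerate}
The \emph{cone points} of $Y$ are the points of infinite angle in its completion in case (I), and its zeros in case (II).

The law of $Y$ is $\SL$-invariant. An object is \emph{covariant} if it is defined measurably from $Y$ and the labels, without reference to the root. Being a local limit, $Y$ satisfies the mass transport principle
$$\E\int\Phi(o,x)\,dx=\E\int\Phi(x,o)\,dx$$
for covariant $\Phi\ge0$. Hence the bounded covariant operators on $L^2(Y)$ form a von Neumann algebra with trace $\tr T=\E\,T(o,o)$. We put $\|T\|_2^2=\tr T^*T$. Dimensions and ranks on $Y$ refer to this trace.

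In case (II) we define integration $\E_*$ over the zeros by $\E\sum_v\Phi(v,o)=\E_*\int\Phi(v,x)\,dx$. The visible zeros have intensity $4$ and angle $4\pi$, so the density of zeros is $\E_*1=2$.

\begin{Lemma}\label{ergodic}
In case (II), every covariant event has probability $0$ or $1$. If a covariant set of zeros is $\SL$-invariant, then membership of a zero depends almost surely only on its label.
\end{Lemma}
\begin{proof}
Approximate a covariant event by one that depends on a ball about $o$. The approximation is equally good when the ball is moved far along the horizontal flow. With high probability that ball is unaffected by the points of $\Pi_o$ in a given disc and by their descendants. Kolmogorov's zero--one law gives the first claim.

For the second, condition on $v\in\Pi_o$. A large shear fixing $v$ moves any compact set disjoint from $\mathbb Rv$ off itself. So the stabilizer of $v$ is mixing on $\Pi_o\setminus\{v\}$ and $\Pi_v$, with their labels and descendants. Only the label of $v$ remains. Finally, every zero is visible from a set of positive area.
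\end{proof}

\subsection{Invariant subspaces of the Bergman space}
Suppose that $Y$ is conformally a disc. Let $z_y:Y\to\D$ be a conformal coordinate with $z_y(y)=0$. Put
$$[x,y]=1-|z_y(x)|^2,\qquad \rho\,dx=\frac{d\sigma(z)}{(1-|z|^2)^2}.$$
Then $F_0$ is the Bergman space of the disc, and its Bergman density is $\rho$.

A \emph{module} is a closed subspace $W\subset F_0$ invariant under multiplication by bounded holomorphic functions. Its \emph{index} $r$ is the ordinary dimension of $W\ominus z_yW$. It does not depend on $y$, and $1\le r\le\infty$ if $W\ne0$. Let $\pi$ be the projection onto $W$, and put
$$B(y)=\pi(y,y),\qquad q(x,y)=|\pi(x,y)|^2.$$
The reproducing property gives
\begin{equation}\label{rep}
\int h(x)q(x,y)\,dx=B(y)h(y)
\end{equation}
for bounded holomorphic $h$, and hence for bounded harmonic $h$. The elements of $z_yW\subset W$ vanish at $y$. Therefore $B(x)-q(x,y)/B(y)\ge|z_y(x)|^2B(x)$, that is,
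\begin{equation}\label{decay}
q(x,y)\le B(x)B(y)[x,y].
\end{equation}
Define
$$G_y(x)=\int\log|z_x(x')|^2q(x',y)\,dx'-B(y)\log|z_x(y)|^2 .$$
By \eqref{rep} and Green's formula, for $U\in C^2(\overline\D)$,
\begin{equation}\label{green}
\int\big(U(x)-U(y)\big)q(x,y)\,dx=\int G_y\,\ddb U\,d\sigma .
\end{equation}

We use two known theorems. The first is due to Hedenmalm \cite{He} and Duren, Khavinson, Shapiro and Sundberg \cite{DKSS}. Let $\varphi$ be holomorphic with $\int h|\varphi|^2d\sigma=h(0)$ for all polynomials $h$. Then
\begin{equation}\label{biharm}
\int U(|\varphi|^2-1)\,d\sigma=\iint\Gamma(z,\zeta)\,\ddb U(z)\,|\varphi'(\zeta)|^2d\sigma(z)d\sigma(\zeta),
\end{equation}
where $\Gamma$ is the biharmonic Green function. With $u=[z,\zeta]$ it equals $|1-z\bar\zeta|^2(u+(1-u)\log(1-u))$. So it lies between $\frac12$ and $1$ times $[z,0][\zeta,0][z,\zeta]$.

The second is Zhu's form of the Berger--Shaw theorem \cite{Zh}. If $r<\infty$ and $T_h$ is multiplication by a polynomial $h$ on $W$, then the ordinary trace satisfies
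\begin{equation}\label{zhu}
\mathrm{Tr}\,[T_h^*,T_h]=r\int|h'|^2d\sigma .
\end{equation}

\begin{Lemma}\label{G}
\begin{enumerate}
\item $0\le G_y\le B(y)\log|z_y|^{-2}$.
\item In the coordinate $z_o$, we have $|x-y|^2G_y(x)\le8G_y(o)$.
\item $\int|h(x)-h(y)|^2q(x,y)\,dx\le\int G_y|h'|^2d\sigma$ for every holomorphic $h$.
\item If $r<\infty$, then for almost every $x$ and all bounded harmonic $u$,
$$\int u(y)G_y(x)\,dy=r\,u(x).$$
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\varphi$ represent $\pi(\cdot,y)/\sqrt{B(y)}$ in the coordinate $z_y$. By \eqref{biharm},
$$G_y=B(y)\Big(G^0+\int\Gamma(\cdot,\zeta)|\varphi'(\zeta)|^2d\sigma\Big),\qquad G^0(x)=-\log(1-[x,y])-[x,y].$$
This gives the lower bound in (1). The upper bound is clear from the definition.

For (2), use $u^2/2\le-\log(1-u)-u\le u^2/(1-u)$ for $G^0$. For $\Gamma$ use
$$\frac{[x,y][x,\zeta]}{[o,y][o,\zeta]}=\frac{(1-|x|^2)^2}{|1-x\bar y|^2|1-x\bar\zeta|^2}\le\frac4{|1-x\bar y|^2}.$$

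In the coordinate $z_y$, the bounds on $\Gamma$ also give $G_y(z/a)\le KG_y(z)$ for $|z|<a<1$. Apply \eqref{green} to $|h(az)-h(0)|^2$ and let $a\to1$. Fatou's lemma and dominated convergence give (3).

For (4), let $u,h$ be polynomials and $H'=uh'$. By \eqref{green}, cyclicity of the trace, and the polarized form of \eqref{zhu},
\begin{align*}
\iint u(y)G_y|h'|^2d\sigma\,dy&=\iint u(y)|h(x)-h(y)|^2q(x,y)\,dx\,dy\\
&=\mathrm{Tr}\big(T_u[T_h^*,T_h]\big)=\mathrm{Tr}\,[T_h^*,T_H]=r\int u|h'|^2d\sigma .
\end{align*}
The functions $|h'|^2$ span a dense subspace of $C(\overline\D)$. This proves (4) for polynomials $u$. Conjugation and bounded approximation give the rest.
\end{proof}

\section{The Hodge bundle of the limit surface}

\subsection{Dimension and curvature}
Put $\Eh\,\Phi=\E[\rho(o)\Phi]$. Use the coordinate $z_o$, rotated uniformly at random. By mass transport, the law under $\Eh$ of any covariant object on $\D$ is invariant under $\mathrm{Aut}(\D)$. We call this \emph{stationarity}.

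\begin{Lemma}\label{conv}
Almost surely $Y$ is a disc, and the Bergman densities $b_n(o)$ converge to $\rho(o)$ in $L^1$. In case (I), $X_n$ has $o(N)$ vertices, $\E\rho=1/2$ and $\E\theta\ge1/12$. In case (II), $\E\rho=1$ and $\E\theta\ge1/4$.
\end{Lemma}
\begin{proof}
Let $4\pi\rho_n\,dx$ be the hyperbolic area of $X_n$, with the vertices removed in case (I). We first show that $\rho_n\to\rho$ in $L^1$. In case (I) we have $\rho_n=\rho$, with mean $1/2$.

In case (II), $\E\rho_n\to1$ and
\begin{equation}\label{liou}
\ddb\log\rho_n\,d\sigma=2\rho_n\,dx-\sum_v\delta_v .
\end{equation}
Fix $d>0$. Call a zero good if its $2d$-neighbourhood is an embedded cone. Smooth the flat metric conformally, in a fixed way, within distance $d$ of each good zero. Let $\rho^0_n\,dx$ be the new area form. The Laplacian of $\log(\rho_n/\rho_n^0)$ has nonpositive integral over $\{\rho_n>M\rho_n^0\}$. Thus
$$(2-K_d/M)\int_{\rho_n>M\rho_n^0}\rho_n\,dx\le\#\{\text{bad zeros}\}.$$
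The zeros of $X_n$ have density tending to $2$, which is their density on $Y$. So the density of bad zeros tends to $0$ as $n\to\infty$ and then $d\to0$. Hence the $\rho_n(o)$ are uniformly integrable. The Schwarz lemma gives $\limsup\rho_n\le\rho$, where $\rho=0$ if $Y$ is parabolic. Thus $\E\rho\ge1$, and $Y$ is a disc by Lemma \ref{ergodic}.

Let $r_1\le r_2$ be the distances from $o$ to the two nearest zeros. Comparison with a flat disc about $o$, or a cone about the nearest zero, gives $\rho(o)\le K/(r_1r_2)$. Also $\mathbf P(r_1<a,\,r_2<a')\le K(aa')^2$ for $a,a'\le1$. So $\E\rho^{3/2}<\infty$, and $\log\rho$ is $\Eh$-integrable. By stationarity its Laplacian has mean zero. Equation \eqref{liou} on $Y$ now gives $\E\rho=1$. Hence $\rho_n\to\rho$ in $L^1$.

By the equality case of the Schwarz lemma, the uniformizations converge. So in both cases the hyperbolic injectivity radius at $o$ tends to infinity in probability, and there are $o(A_n)$ cusps and thin collars. By Laurent expansion each of them carries a bounded amount of $b_n\,dx$. On the thick part $b_n\le K\rho_n$. So the $b_n(o)$ are uniformly integrable. Normal families give $\limsup b_n\le\rho$, while $\E b_n=g/A_n\to\E\rho$. Therefore $b_n\to\rho$ in $L^1$.

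It follows that the reproducing kernels at $o$ converge in norm. Normal families then give $\limsup\theta_n\le\theta$. Since $\theta_n\le b_n$, the bounds on $\E\theta$ follow from \eqref{sum}.
\end{proof}

In a coordinate $z_y$, put $\mu=\bar\omega/\omega$ and $\mu_j=\int_\D\mu z^jd\sigma$ for $j\ge-1$. Let $w^\lambda=z+O(1/z)$ be the quasiconformal map with Beltrami coefficient $\lambda\mu$ on $\D$ and $0$ outside. This is the Bers coordinate. It is holomorphic in $\lambda$, holomorphic on $Y$ for $\omega_\lambda$, and bounded by $2$ on $\D$. Uniformly on $\overline\D$,
$$w^\lambda=z+\lambda\dot w+O(\lambda^2),\qquad\dot w(z)=\int_\D\frac{\mu(\zeta)}{z-\zeta}\,d\sigma(\zeta).$$
For $h=\sum h_jz^j$ holomorphic near $\overline\D$, put
\begin{equation}\label{Lambda}
\Lambda(h)=\oint h'\dot w-h'(0)\dot w(0)=\int\frac{\mu h'}z\,d\sigma=\sum_{j\ge1}jh_j\mu_{j-2}.
\end{equation}
We also set
$$\xi(z)=2\sum_{j\ge0}\bar\mu_jz^{j+1},\qquad k=\sum_{j\ge1}j|\mu_{j-2}|^2.$$
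The functions $\dot w$ and $\xi$ come from Cauchy transforms of a function of modulus one. So they are uniformly bounded and equicontinuous on $\overline\D$. Moreover $k\le K\|\mu\|^2_{L^4}$.

\begin{Lemma}\label{const}
In the coordinate $z_o$ we have $\Eh\oint|\xi|^2=2\,\E\theta$. In case (II), in the coordinate $z_v$, we have $\E_*k=1/2$.
\end{Lemma}
\begin{proof}
The quadratic differential
$$Q(z)=6\int\frac{\bar\mu(\zeta)\,d\sigma}{(1-z\bar\zeta)^4}=\sum_{j\ge0}(j+1)(j+2)(j+3)\bar\mu_jz^j$$
is covariant. So $(1-|z|^2)^4\,\Eh|Q(z)|^2$ is constant. Comparing coefficients,
$$\Eh|\mu_j|^2=\frac{6\,\Eh|\mu_0|^2}{(j+1)(j+2)(j+3)}.$$
Hence $\Eh\oint|\xi|^2=6\,\Eh|\mu_0|^2$. Since $\theta(o)=\rho(o)\sum(j+1)|\mu_j|^2$, we also get $\E\theta=3\,\Eh|\mu_0|^2$.

Let $R(\lambda)$ be the conformal radius of $w^\lambda(\D)$ at $w^\lambda(0)$. Then $\ddb\log R=-k$ at $\lambda=0$. This is a case of Yamaguchi's variation formula \cite{Ya}, and we recall the computation. Suppose first that $\mu$ has compact support. Put $a(z)=\sum_{j\ge1}\bar\mu_{j-2}z^j$. On the unit circle,
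$$w:=w^\lambda(z)-w^\lambda(0)=z\exp\big(\lambda\bar a+\lambda^2a_2+O(\lambda^3)\big).$$
Now $\log R$ is the mean, for harmonic measure, of
$$\log|w|-\re\big(\bar\lambda a(w)\big)=\re(\lambda^2a_2)-|\lambda|^2\re(za'\bar a)+O(|\lambda|^3).$$
This gives the formula, at every $\lambda$ after recentring. Both $R$ and $k$ are continuous under bounded convergence of $\mu$ in measure, so the general case follows.

Apply this on the universal cover of $X_n$. The hyperbolic metric on the cotangent line along $D_i$ has curvature $2k\,c_1(\LL)$. It extends continuously over the cusps, since $D_i$ avoids the nodes \cite{Wo}. The line has degree $\ell/2$, so $k$ has average $1/4$ over $C_n$. Now $k$ is bounded, the uniformizations converge, and the density of zeros tends to $\E_*1=2$. Hence $\E_*k=1/2$.
\end{proof}

\subsection{Square-integrable sections}
For $0<t<1$, let $H_t$ be the Hilbert space of holomorphic maps $\lambda\mapsto f_\lambda\in F_\lambda\subset L^2(Y)$ with
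$$\int_\D\|f_\lambda\|^2(1-|\lambda|^2)^{-t}d\sigma(\lambda)<\infty.$$
These are the $L^2$ sections, over the Teichm\"uller disc of $Y$, of the Hodge bundle twisted by $\LL^{1-t}$.

\begin{Proposition}\label{kazhdan}
If $t$ is rational and $H_t=0$ almost surely, then
$$\sum_i(w_i-t)^+=o(A_n).$$
\end{Proposition}
\begin{proof}
Suppose the sum is at least $2\varepsilon A_n$ along a subsequence. By residual finiteness we may replace $C_n$ by finite covers on which $\LL^{1-t}$ exists, $|\Delta|/\ell\to0$, and the length of the shortest closed geodesic tends to infinity. The injectivity radius of $C_n$ at a random point then tends to infinity. Riemann--Roch for $E_{\ge t}$ gives
$$h^0\big(E\otimes\LL^{1-t}(-\Delta)\big)\ge\ell\sum(w_i-t)^+-g|\Delta|/2\ge\varepsilon\ell A_n .$$
These sections are square-integrable. Let $s_n$ be the maximum of $|f_0(o)|^2$ over sections of norm one, written on the Teichm\"uller disc of $X_n$. Summing over an orthonormal basis shows that $\E s_n\ge\varepsilon$. Outside the standard cusp neighbourhoods of $C_n$, the mean value inequality in $\lambda$ gives $s_n\le Kb_n(o)$.

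At a cusp, let $e^{-y}$ be the modulus of the standard coordinate. A frame of $\LL$ has squared norm proportional to $y$, so a section has squared norm $y^{2-t}\|f\|^2$. The function $e^y\|f\|^2$ is subharmonic and tends to $0$ at the cusp. Its circle means therefore decrease in $y$. So the mass of a section in $y\ge2$ is at most $K$ times its mass in $1\le y\le2$. The cusps thus contribute $O(|\Delta|/\ell)$ to $\E s_n$.

By Lemma \ref{conv} there is $\eta>0$ with $\mathbf P(s_n\ge\eta)\ge\eta$. With positive probability this event occurs for infinitely many $n$. A normal limit of the extremal sections is then a nonzero element of $H_t$.
\end{proof}

\section{The Weierstrass filtration of the limit surface}

In this section we assume that $H_t\ne0$ with positive probability.

\subsection{Small invariant subspaces}
Let $\Phi_\lambda:H_t\to F_\lambda$ be evaluation, and let $V_\lambda$ be the closure of its image. Dividing by a power of $\lambda$ shows that $\dim V_0>0$. Multiplication by the Bers coordinate $w^\lambda$ preserves $H_t$. Hence $V_0$ is a module. By $\SL$-equivariance, $V_\lambda$ is a module for the complex structure of $\omega_\lambda$.

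Let $v$ be a cone point and $d_v$ the length of the shortest saddle connection at $v$. The cones of radius $d_v/2$ are disjoint. Put $Z_\lambda=\int_v\omega_\lambda$. Near $v$, every $f\in F_\lambda$ has an expansion
$$f=\int_0^\infty\hat f_v(\nu)Z_\lambda^{\nu-1}d\nu\quad\text{(I)},\qquad f=\sum_{\nu=\frac12,1,\frac32,\dots}\hat f_v(\nu)Z_\lambda^{\nu-1}\quad\text{(II)}.$$
The first is the Paley--Wiener representation in $\log Z_\lambda$.

Fix $0\le s\le1$. In case (I), let $e_\lambda f$ be the collection of all $\hat f_v(\nu)$ with $\nu<s$. In case (II), let $S$ be the set of zeros with label $<s$, and put $e_\lambda f=(\hat f_v(1/2))_{v\in S}$. The target $J$ is $\bigoplus_vL^2(0,s)$, of dimension $s$, or $\ell^2(S)$, of dimension $2s$. By Plancherel's theorem, $e_\lambda$ is bounded when the $v$-th summand is weighted by $\min(1,d_v)^2$. Then $e_\lambda\Phi_\lambda$ is holomorphic in $\lambda$.

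\begin{Definition}
The \emph{Weierstrass filtration} of $V$ is $W^s_\lambda=V_\lambda\cap\ker e_\lambda$.
\end{Definition}

Each $W^s_\lambda$ is a covariant module, and the family is $\SL$-equivariant.

\begin{Lemma}\label{small}
There is $s_0\in(0,1/2]$ such that $W^s_0\ne0$ almost surely for $s<s_0$, and $\dim W_0^s\to0$ as $s\uparrow s_0$. In case (II), for $s<s_0$, almost surely no zero outside $S$ is a common zero of $W^s_0$.
\end{Lemma}
\begin{proof}
The function $\dim W^s_0$ is decreasing and Lipschitz, and it is positive at $s=0$. We take $s_0$ to be its first zero.

We first note that a holomorphic family $T_\lambda$ of bounded covariant operators of finite rank has constant rank almost everywhere. Indeed, let $p$ be the spectral projection of $T_{\lambda_0}T_{\lambda_0}^*$ for $[\varepsilon,\infty)$. The logarithm of the Fuglede--Kadison determinant of $pT_\lambda T_{\lambda_0}^*p$ is subharmonic \cite{Br} and finite at $\lambda_0$. So it is finite almost everywhere, and there $\rk T_\lambda\ge\tr p$.

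\emph{Case (I).} Apply this to $\Phi_\lambda$ and $e_\lambda\Phi_\lambda$ over each torus separately. The dimension of $W_0^s$, as a function of the torus, is then almost everywhere constant. So $W^s_0\ne0$ almost surely when $\dim W^s_0>0$.

If $s>1/2$ and $e_0f=0$, Plancherel's theorem shows that $|f|^2/\mathrm{dist}$ is integrable. Here dist is the distance to the cone points. Since $\rho\le K/\mathrm{dist}^2$, writing $\omega=u\,dz$ gives
\begin{equation}\label{hardy}
\int_\D\frac{|f^2u|}{1-|z|^2}\,d\sigma\le K\int_Y\frac{|f|^2}{\mathrm{dist}}\,dx<\infty .
\end{equation}
As $f^2u$ is holomorphic, $f=0$. Hence $s_0\le1/2$.

\emph{Case (II).} If $\dim W_0^s>0$, then $W_0^s\ne0$ almost surely by Lemma \ref{ergodic}. Put $\beta=B/\rho\le1$. Inequality \eqref{decay} is an equality on the diagonal. It therefore exhibits $\log\big(\beta/(1-|z|^2)\big)$ as a supremum of subharmonic functions. Its Riesz measure has mass at least one at each common zero. The function $\log\big((\beta+\varepsilon)/(1-|z|^2)\big)$ is also subharmonic. Since $\log(\beta+\varepsilon)$ is bounded and stationary, this Riesz measure has density $\E\rho=1$. Letting $\varepsilon\to0$, the common zeros have density at most $1$. Thus $2s\le1$.

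Let $\Sigma_\lambda$ be the set of zeros of $\omega$ at which $W^s_\lambda$ vanishes. A covariant set $\Sigma$ lies in $\Sigma_\lambda$ exactly when adding $\Sigma$ to $S$ does not raise the rank of $e_\lambda\Phi_\lambda$. These ranks are almost everywhere constant in $\lambda$. They are Lipschitz in $\Sigma$ for the separable metric given by density. So $\Sigma_\lambda$ is almost everywhere independent of $\lambda$, and $\Sigma_0$ is $\SL$-invariant. Changing a label within $[s,1]$ does not affect $\Sigma_0$. By Lemma \ref{ergodic}, $\Sigma_0$ is either $S$ or the set of all zeros. The latter has density $2$ and is excluded.
\end{proof}

\subsection{Upper Bound Lemma}
For $0<s<s_0$ write $W=W_0^s$, and let $\pi_\lambda$ be the projection of $L^2(Y)$ onto $W^s_\lambda$. The trace of $(\nu-t)^+$ on $J$ is
$$I(s,t)=\int_0^s(\nu-t)^+d\nu\quad\text{(I)},\qquad I(s,t)=2s\,(\tfrac12-t)^+\quad\text{(II)}.$$

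\begin{Lemma}[Upper Bound Lemma]\label{upper}
The map $\lambda\mapsto\pi_\lambda$ is differentiable for $\|\cdot\|_2$, and $\dot\pi=\partial_\lambda\pi_\lambda|_{\lambda=0}$ satisfies
$$\|\dot\pi\|_2^2\le\dim W+I(s,t).$$
\end{Lemma}
\begin{proof}
Fix $d,\delta,\varepsilon>0$. The function $2\min(0,\log(d_v/d))$ is uniformly Lipschitz along $\SL$-orbits. Let $\log\tau_v(\lambda)$ be its convolution with a fixed radial bump function on the Teichm\"uller disc. Give the trivial bundle $L^2(Y)\oplus J$ the metric
$$(1-|\lambda|^2)^{1-t}\ \oplus\ \delta^{-1}\tau_v(\lambda)(1-|\lambda|^2)^{\nu-t}.$$
Let $\nabla$ be the $(1,0)$-part of its Chern connection. At $\lambda=0$ the curvature $\Theta$ is $1-t$ on $L^2(Y)$. On $J$ it is $\nu-t$, up to a bounded error supported where $d_v\le Kd$.

Multiplication $M$ by $\lambda$ is a contraction of $H_t$. Define the holomorphic family
$$\Psi=\varepsilon^{-1/2}(1,e_\lambda)\,\Phi_\lambda\,(1-MM^*)^{1/2}.$$
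We have $\Phi_\lambda(1-MM^*)\Phi_\lambda^*=(1-|\lambda|^2)\Phi_\lambda\Phi_\lambda^*$. The factor $1-|\lambda|^2$ turns the twist $\LL^{-t}$ in our metric into the twist $\LL^{1-t}$ that defines $H_t$. So $\Psi\Psi^*$ is $\SL$-equivariant, and $\tr\log(1+\Psi\Psi^*)$ does not depend on $\lambda$.

The family is smooth in operator norm and has bounded rank, so we may differentiate under the trace. Put $R=(1+\Psi\Psi^*)^{-1}$ and $R'=(1+\Psi^*\Psi)^{-1}$. At $\lambda=0$,
$$0=\ddb\tr\log(1+\Psi\Psi^*)=\tr\big(R\,\nabla\Psi\,R'(\nabla\Psi)^*\big)-\tr\big(\Theta(1-R)\big).$$
Also $\nabla R=-R(\nabla\Psi)\Psi^*R$ and $\Psi^*R^2\Psi\le R'$. Hence $\|\nabla R\|_2^2\le\tr(\Theta(1-R))$.

Let $T$ be the compression of $1-R$ to $L^2(Y)$. Since $0\le1-R\le1$,
$$\|\partial_\lambda T\|_2^2\le\tr T+I(s,t)+o_{d\to0}(1).$$
By equivariance this holds at every $\lambda$, with the derivative measured in the hyperbolic metric.

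As $\varepsilon\to0$, the operator $1-R$ tends to the projection onto the graph of $e_\lambda|_{V_\lambda}$. As $\delta\to0$ afterwards, $T$ tends to $\pi_\lambda$. The convergence holds in $\|\cdot\|_2$, because $\dim F_\lambda<\infty$. So $\pi_\lambda$ is a locally Lipschitz map into a Hilbert space. It is differentiable almost everywhere, and the bound passes to weak limits. Let $d\to0$, and move a good point to $0$ by equivariance.
\end{proof}

We split the energy $\|\dot\pi\|_2^2$ into two parts. Write $\pi=\pi_0$ and
$$j^\pm(x,y)=\tfrac12\big(\dot\pi(x,y)\pi(y,x)\pm\dot\pi(y,x)\pi(x,y)\big),\qquad\mathcal E^\pm=\E\int\frac{|j^\pm(x,o)|^2}{q(x,o)}\,dx,$$
with $0/0=0$. By mass transport,
\begin{equation}\label{split}
\mathcal E^++\mathcal E^-\le\|\dot\pi\|_2^2 .
\end{equation}
The term $\mathcal E^+$ measures the variation of the modulus of the kernel, since $\partial_\lambda q=2j^+$. The term $\mathcal E^-$ measures the variation of its phase.

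\subsection{The modulus and Lower Bound Lemma I}
Our test function is the infinitesimal Grunsky kernel
$$m(x,y)=(x-y)^2\int_\D\frac{\bar\mu(\zeta)\,d\sigma(\zeta)}{(1-x\bar\zeta)^2(1-y\bar\zeta)^2}.$$
It does not depend on the choice of disc coordinate, and $\partial_xm(0,y)=-\xi(y)$.

\begin{Lemma}\label{bloch}
In the coordinate $z_y$, let $h(z)=m(az,0)$ with $0<a<1$. Then
$$\Big|\int\big(h'\dot w-h'(0)\dot w(0)-|h|^2\big)\,q(\cdot,y)\,dx\Big|\le KB(y),$$
where $K$ is absolute.
\end{Lemma}
\begin{proof}
By \eqref{rep}, it suffices to show that $U=h'\dot w-|h|^2$ differs by at most $K$ from the harmonic extension of its boundary values. Write $m=m(\cdot,y)$. Since $|\mu|=1$, we have $|m'|\le K/(1-|z|)$ and $|m''|\le K/(1-|z|)^2$. In particular the Bloch seminorm of $h$ is bounded.

Fix $x$ and pass to the coordinate $z_x$. This changes $h'\dot w$ by a holomorphic function, because $\bar\partial(h'\dot w)=\mu h'$. Put
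$$\langle h,u\rangle_x=\sum_{j\ge1}h_j\bar u_j=\int h'\,\overline{u'}\log|z_x|^{-2}d\sigma .$$
By \eqref{Lambda}, the harmonic extension minus $U$ equals $\Lambda(h)-\langle h,h\rangle_x$ at $x$. Cauchy's formula gives
$$\langle h,m\rangle_x=\int\frac{\mu(\zeta)}{(1-\bar y\zeta)^2}\,\frac{\partial}{\partial\zeta}\Big(\frac{(h(\zeta)-h(0))(1-\bar y\zeta)^2}\zeta\Big)d\sigma .$$
Therefore
$$\Lambda(h)-\langle h,m\rangle_x=\int\mu(\zeta)\,\frac{h(\zeta)-h(0)}{\zeta^2}\,\frac{1+\bar y\zeta}{1-\bar y\zeta}\,d\sigma .$$
This is bounded, since $|h(\zeta)-h(0)|\le K\log\frac1{1-|\zeta|}$.

It remains to bound $\langle h,m-h\rangle_x$. In the coordinate $z_y$,
$$|h'|\,|m'-h'|\le\frac K{1-a|z|}\min\Big(\frac{1-a}{(1-|z|)^2},\frac1{1-|z|}\Big).$$
The right side is radial, so its Green potential is largest at $0$. Splitting the integral at $|z|=a$ shows that this value is bounded independently of $a$.
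\end{proof}

\begin{Lemma}[Lower Bound Lemma I]\label{lowerI}
Let $r_0\in\{1,2\}$, and suppose that $W$ has index at least $r_0$ almost surely. Then, as $\dim W\to0$,
$$\mathcal E^+\ge\frac{r_0}2\,\E\theta-o(1).$$
\end{Lemma}
\begin{proof}
Take $h$ as in Lemma \ref{bloch}, with $y=o$. For small $\lambda$, formula \eqref{rep} for $W^s_\lambda$ gives
$$\int\big(h(w^\lambda(x))-h(w^\lambda(o))\big)\,|\pi_\lambda(x,o)|^2dx=0 .$$
Along suitable real and imaginary sequences $\lambda\to0$, the difference quotients of $\pi_\lambda(\cdot,o)$ converge in $L^2(Y)$ almost surely. Differentiating and using Lemma \ref{bloch}, we get
$$\int|h|^2q(x,o)\,dx\le2\Big|\int h\,j^+(x,o)\,dx\Big|+KB(o).$$
By Cauchy--Schwarz, the left side is at most $4\int|j^+|^2/q+2KB(o)$. Rewrite it with \eqref{green}, let $a\to1$, and apply Fatou's lemma and mass transport. In the coordinate $z_o$ this gives
\begin{equation}\label{CR}
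4\mathcal E^++K\dim W\ \ge\ \E\int G_o(x)|\partial_xm(x,o)|^2d\sigma=\Eh\int|\xi(y)|^2G_y(o)\,dy .
\end{equation}

We claim that $\xi\equiv0$ almost surely on the event $r=\infty$. By \eqref{green} and Lemma \ref{G}(2),
$$\iint|\xi(y)|^2|x-y|^4q(x,y)\,dx\,dy\le32\int|\xi(y)|^2G_y(o)\,dy<\infty .$$
Since $q$ is symmetric, the left side is the squared Hilbert--Schmidt norm of
$$\bar\xi\,(\bar z^2\pi-2\bar z\pi\bar z+\pi\bar z^2).$$
This operator sends a unit vector $\varphi\in W\ominus zW$ to $\bar\xi\bar z^2\varphi$. By \eqref{biharm}, that vector has squared norm at least $\int|z^2\xi|^2d\sigma$. The claim follows.

If $r<\infty$, Lemma \ref{G}(4) says that $G_y(o)\,dy/r$ is a probability measure which reproduces harmonic functions at $o$. Fix $\varepsilon>0$. By equicontinuity, $|\xi|^2$ is within $\varepsilon$ of its harmonic extension outside a fixed compact disc $D_\varepsilon$. Hence, for every value of $r$,
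$$\frac1{r_0}\int|\xi|^2G_y(o)\,dy\ge\oint|\xi|^2-\varepsilon-K\int_{D_\varepsilon}G_y(o)\,dy .$$
By Lemma \ref{G}(1) and mass transport, the last integral has $\Eh$-mean at most $K_\varepsilon\dim W$. Now \eqref{CR} and Lemma \ref{const} finish the proof.
\end{proof}

\subsection{The phase and Lower Bound Lemma II}
In case (II), the randomness of $S$ forces the phase to vary as well.

\begin{Lemma}[Lower Bound Lemma II]\label{lowerII}
In case (II), suppose that $W$ has index one. Then, as $\dim W\to0$,
$$\mathcal E^-\ge\tfrac12s(1-s)-o(1).$$
\end{Lemma}
\begin{proof}
Fix an integer $L$. We use only zeros $v$ whose flat and hyperbolic distances to all other zeros exceed $1/L$, and we restrict $\E_*$ and all sums to these. Constants may depend on $L$. Put
$$c_v=\sum_{j=1}^L\bar\mu_{j-2}z_v^j,\qquad k_L=\sum_{j=1}^Lj|\mu_{j-2}|^2=\Lambda(c_v)=\int|c_v'|^2d\sigma .$$
By Lemma \ref{const}, $\E_*k_L\to1/2$ as $L\to\infty$.

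\emph{Step 1: changing one label.} Let $\pi^+_\lambda\le\pi^-_\lambda$ be the projections defined by $S\cup\{v\}$ and $S\setminus\{v\}$. They do not depend on the label of $v$. Their difference is the projection onto a unit vector $\varphi_\lambda$, or is zero, in which case we put $\varphi_\lambda=0$.

Up to a scalar, the coefficient $\hat f_v(1/2)$ of $f\in F_\lambda$ is $\langle f,u_v^\lambda\rangle$. Here $u^\lambda_v$ is a unit vector supported in a small annulus about $v$, and is smooth in $\lambda$ near $0$. We take $\varphi_\lambda$ to be the normalization of $\pi^-_\lambda u_v^\lambda$. By Lemma \ref{small}, $\beta_v=\|\pi_0^-u_v^0\|^2$ is almost surely positive. For $\eta>0$ define
$$a_v=(1+\eta\log\beta_v)^+ .$$
The $u_v^0$ are orthonormal, so $\E_*\|Tu^0_v\|^2\le\|T\|_2^2$ for covariant $T$. Also $\pi^-_\lambda=\pi_\lambda$ when $v\notin S$. Lemma \ref{upper} therefore gives
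\begin{equation}\label{delta}
\E_*\big[a_v\|\varphi_\lambda-\varphi_0\|^2\big]=O_\eta(|\lambda|^2).
\end{equation}

Put $\epsilon_v=1_{v\in S}-s$. Let $D_v$ denote the value with $v\in S$ minus the value with $v\notin S$. Averaging over the label of $v$ turns $\epsilon_vF$ into $s(1-s)D_vF$. Multiplication by $z_u$ shows that adding a zero $u$ to $S$ multiplies $\beta_v$ by a factor in $[\,|z_u(v)|^2,1]$. Hence $|D_ua_v|\le K\eta[u,v]$. By separation, $\sum_u[u,x]^2\le K$ for all $x$.

\emph{Step 2: the variance.} Define a holomorphic function $h$, up to a constant, by $h'=\sum_v\epsilon_va_vc_v'$. For $u\ne v$, the label average of $\epsilon_u\epsilon_va_ua_v$ is $s^2(1-s)^2$ times that of $D_va_u\,D_ua_v$. So it is at most $K\eta^2[u,v]^2$ in modulus. The series therefore converges locally in mean square. Lemma \ref{G}(3),(4) with $r=1$, and mass transport, give
\begin{equation}\label{var}
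\E\int|h(x)-h(o)|^2q(x,o)\,dx\le\Eh|h'(o)|^2\le s(1-s)(1+K\eta^2)\,\E_*k_L .
\end{equation}

\emph{Step 3: the correlation.} Put
$$\mathcal J(\lambda)=\E\int\pi_\lambda(x,o)\,\pi_0(o,x)\big(h(x)-h(o)\big)\,dx .$$
By \eqref{var} and Lemma \ref{upper}, it is differentiable at $0$. By mass transport,
\begin{equation}\label{J}
\partial_\lambda\mathcal J(0)=\E\int j^-(x,o)\big(h(x)-h(o)\big)\,dx .
\end{equation}
Now average each term of $h$ over its own label and move the root to $v$. Writing $c=c_v$, we obtain
\begin{equation}\label{ibp}
\mathcal J(\lambda)=-s(1-s)\,\E_*[a_v\mathcal T],\qquad
\mathcal T=\langle[\pi_0^-,c]\varphi_\lambda,\varphi_\lambda\rangle+\langle[c,\pi_\lambda^+]\varphi_0,\varphi_0\rangle .
\end{equation}

To justify the interchanges, first insert the factor $\chi=([x,y]_0[x,y]_\lambda)^\varepsilon$, where the subscript indicates the complex structure. The kernel $[x,y]^{1/2+\varepsilon}$ is bounded on $L^2$ of the hyperbolic plane. So by \eqref{decay} the kernels $\chi|\pi_0^-|$ and $\chi|\pi^+_\lambda|$ define bounded operators, and everything converges absolutely. The kernel $\chi$ is positive definite and equals $1$ on the diagonal. So its pointwise product with the kernel of a projection is a contraction, which tends weakly to that projection as $\varepsilon\to0$. Dominated convergence gives \eqref{ibp}.

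Write $\varphi=\varphi_0$ and $\delta=\varphi_\lambda-\varphi$. Since $c(v)=0$, multiplication by $c$ maps the range of $\pi_0^-$ into that of $\pi_0^+$. Thus
$$\pi_0^\pm(c\varphi)=c\varphi,\qquad\pi_0^\pm(\bar c\varphi)=0,\qquad\langle c\varphi,\varphi\rangle=0,\qquad\pi_\lambda^+\varphi=-\pi_\lambda^+\delta .$$
The first term of $\mathcal T$ is therefore $\langle c\delta,\varphi\rangle+O(\|\delta\|^2)$. The second is $\langle c\varphi,\delta\rangle+O(\gamma\|\delta\|)$, where
$$\gamma=\|(\pi_\lambda^+-\pi_0^+)c\varphi\|+\|(\pi^+_\lambda-\pi_0^+)\bar c\varphi\|.$$
The quantity $\gamma$ is bounded. It tends to $0$ in probability, because $\pi_\lambda^+=\pi_\lambda$ when $v\in S$. Hence
$$\mathcal T=\int c\,|\varphi_\lambda|^2dx+O(\|\delta\|^2+\gamma\|\delta\|).$$
The module property at $\lambda$ gives $\int\big(c\circ w^\lambda-c(w^\lambda(v))\big)|\varphi_\lambda|^2dx=0$. So
$$\int c\,|\varphi_\lambda|^2dx=-\lambda\Lambda_\varphi+O(|\lambda|^2+|\lambda|\,\|\delta\|),\qquad\Lambda_\varphi=\int\big(c'\dot w-c'(0)\dot w(0)\big)|\varphi|^2dx .$$
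By \eqref{delta}, all errors contribute $o(|\lambda|)$ to \eqref{ibp}. Thus
$$\partial_\lambda\mathcal J(0)=s(1-s)\,\E_*[a_v\Lambda_\varphi].$$

\emph{Step 4: conclusion.} By \eqref{J} and Cauchy--Schwarz, $\mathcal E^-$ is at least $2\re\partial_\lambda\mathcal J(0)$ minus the left side of \eqref{var}. Let $\eta\to0$, so that $a_v\to1$. We get
$$\mathcal E^-\ge s(1-s)\,\E_*[2\re\Lambda_\varphi-k_L].$$
The probability measure $|\varphi|^2dx$ reproduces harmonic functions at $v$. Since $|\varphi(x)|^2\le\pi_0^-(x,x)$, its mass on a fixed hyperbolic disc about $v$ has $\E_*$-mean $O(\dim W)$. The functions $c'\dot w$ are equicontinuous. By \eqref{Lambda}, it follows that $\E_*|\Lambda_\varphi-k_L|\to0$ as $\dim W\to0$. Finally let $L\to\infty$.
\end{proof}

\section{Weierstrass exponents}

\subsection{A vanishing theorem}

\begin{Theorem}\label{vanish}
Let $t_0=\alpha$ in case (I) and $t_0=1/4$ in case (II). For $t_0<t<1$ we have $H_t=0$ almost surely. Consequently
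$$\sum_i(w_i-t_0)^+=o(g).$$
\end{Theorem}
\begin{proof}
Suppose that $H_t\ne0$ with positive probability. Take $s_0\in(0,1/2]$ from Lemma \ref{small}, and let $s\uparrow s_0$. Lemma \ref{upper} and \eqref{split} give
$$\limsup(\mathcal E^++\mathcal E^-)\le I(s_0,t).$$

In case (I), Lemmas \ref{lowerI} and \ref{conv} show that the left side is at least $1/24$. But
$$I(s_0,t)<\tfrac12\big(\tfrac12-\alpha\big)^2=\tfrac1{24},$$
a contradiction.

In case (II) we have $I(s_0,t)<s_0/2$. For each $s$, the index of $W_0^s$ is almost surely constant by Lemma \ref{ergodic}. If it is at least $2$ along a sequence $s\uparrow s_0$, Lemma \ref{lowerI} bounds the left side below by $1/4\ge s_0/2$. Otherwise Lemmas \ref{lowerI} and \ref{lowerII} bound it below by
$$\tfrac18+\tfrac12s_0(1-s_0)\ge\tfrac12s_0 .$$
Both are contradictions.

The last assertion follows from Proposition \ref{kazhdan}, by letting a rational $t$ decrease to $t_0$.
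\end{proof}

\subsection{Square-tiled surfaces}

\begin{Theorem}\label{origami}
In case (I), for each $0<s<\alpha$, both $E_{\ge s}$ and $E^s$ have rank $(1-2s)g+o(g)$. Moreover
$$\sum_{i=1}^g\Big|w_i-\min\Big(\alpha,\frac{g-i}{2g}\Big)\Big|=o(g).$$
\end{Theorem}
\begin{proof}
By Lemma \ref{conv}, $g=N/2+o(N)$. Let $s>1/2$. A unit vector $f$ in a fibre of $E^s$ satisfies $\int|f|^2/\mathrm{dist}\le K$, where $K$ depends only on $s$ and the underlying torus. By \eqref{hardy}, every normal limit of such vectors is zero. So the Bergman density of $E^s$ at $o$ tends to $0$. It is dominated by the uniformly integrable $b_n(o)$. Hence $\rk E^s=o(N)$.

The number of Taylor coefficients with $j/(m_i+1)\in[s,s')$ is $(s'-s)N+o(N)$. Comparing $E^s$ with $E$, and with $E^{s'}$ for $s'$ slightly above $1/2$, gives
$$\rk E^s=(\tfrac12-s)N+o(N)\qquad(0\le s\le\tfrac12).$$
By \eqref{incl}, this bounds $\rk E_{\ge s}$ from above. On the other hand, \eqref{sum} and Theorem \ref{vanish} give
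$$\int_0^\alpha\rk E_{\ge s}\,ds=\sum_iw_i-\sum_i(w_i-\alpha)^+\ge\frac N{12}-o(N).$$
Since $\int_0^\alpha(\frac12-s)\,ds=\frac1{12}$, the upper bound is attained in the mean. By monotonicity it is attained for each $s\in(0,\alpha)$. Together with Theorem \ref{vanish}, this determines the limit distribution of the $w_i$, and the last formula follows.
\end{proof}

\begin{Corollary}\label{random}
The conclusions of Theorem \ref{origami} hold in probability for both random models in Theorem \ref{A}.
\end{Corollary}
\begin{proof}
Fix a nontrivial word and $\varepsilon>0$. For a uniform pair of permutations of $N$ letters, every moment of the number of fixed points of the word is bounded as $N\to\infty$ \cite{Ni}. If the word fixes more than $\varepsilon N$ squares on average over an $SL_2(\mathbb Z)$-orbit, then it fixes more than $\varepsilon N/2$ squares on a proportion $\varepsilon/2$ of the orbit. So the pairs in such orbits have proportion $O(N^{-j})$ for every $j$.

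Almost all pairs are transitive. A connected surface has at most $N$ automorphisms as a cover, so counting isomorphism classes costs a factor $O(N)$. For odd $N$, the Frobenius character formula shows that the commutator is an $N$-cycle with probability $2/(N+1)$. Restricting to the minimal stratum therefore costs another factor $O(N)$. In both models the criterion in (I) holds in probability, and Theorem \ref{origami} applies.
\end{proof}

\subsection{Principal strata}

\begin{Theorem}\label{principal}
In case (II), $\sum_i|w_i-1/4|=o(g)$.
\end{Theorem}
\begin{proof}
Theorem \ref{vanish} gives $\sum(w_i-1/4)^+=o(g)$. By \eqref{sum}, $\sum w_i\ge(g-1)/4$.
\end{proof}

\begin{Corollary}\label{generic}
Assume the theorem announced in \cite{BRV}, that Masur--Veech random surfaces of genus $g$ and area $g$ converge locally to the Poisson translation plane. Let $\varepsilon>0$. For all large $g$ there is a finite union of proper orbit closures in $\Omega\mathcal M_g(1,\dots,1)$ such that every Teichm\"uller curve outside it satisfies
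$$\sum_i\Big|w_i-\frac14\Big|<\varepsilon g .$$
\end{Corollary}
\begin{proof}
By \cite{EMM}, a stratum has countably many orbit closures. Moreover, a sequence of closed orbits that eventually leaves each proper orbit closure equidistributes for the Masur--Veech measure. So if the claim fails in genus $g$, some sequence of curves violating the inequality equidistributes. If it fails for infinitely many $g$, a diagonal choice gives violating curves that converge locally to the Poisson translation plane. This contradicts Theorem \ref{principal}.
\end{proof}

\end{document}
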